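# Exact thick brane worlds between flat spaces in dynamical tension string theories

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamical tension string theories produce brane worlds from two conformally related flat metrics, and the strings in these worlds can have arbitrarily large tension. Does flat space survive the gravity of such strings? This has been tested with an infinitely thin string gas shell in a single metric, which in $D\ge5$ dimensions recollapses for every finite tension. Here we drop the thin wall approximation and find smooth exact solutions, sourced only by Nambu–Goto strings, with exactly flat space on both sides of a thick brane. In every $D\ge4$ there is an open brane that expands forever, for any tension, and whose back reaction changes only its thickness. In every $D\ge4$ there are also closed branes that are regular from bang to crunch. They reduce to the thin shell for $D=5$ and obey a sharp lower bound on their thickness for $D\ge6$. For $D=4$ we solve the Einstein equations of both string metrics at once, with the flat regions related by a special conformal transformation and with tensions that grow to infinity. We prove that the thin shell admits no such extension for $D\ge5$.

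## 1 Introduction

In the modified measure formulation the tension of a string is a constant of integration [1]; see also [2]. When the world sheet couples to a bulk scalar $\phi$, a string of type $i$ has the local tension $\mathcal T_i=e\phi+T_i$. It then moves as a Nambu–Goto string of unit tension in the metric $g^{(i)}=\mathcal T_i\,g$, where $g$ is the universal metric. For two types, with $\Delta=T_2-T_1$,

$$g^{(2)}=\Omega^2g^{(1)},\qquad \mathcal T_1=\frac{\Delta}{\Omega^2-1},\qquad \mathcal T_2=\frac{\Delta\,\Omega^2}{\Omega^2-1}. \tag{1}$$

Guendelman [3] required both string metrics to solve the vacuum Einstein equations. If $g^{(1)}$ is Minkowski space, this is solved by the factor of a special conformal transformation,

$$\Omega^{-1}=1+2a\cdot x+a^2x^2 . \tag{2}$$

The tensions diverge on the two surfaces $\Omega^2=1$, which bound a brane world.

The strings in that construction are test strings. Guendelman and Portnoy [4] studied their back reaction by extending a four-dimensional model of Ansoldi and Guendelman [5] to $D$ dimensions; see also [6]. They joined flat space to a Tangherlini space [7] of mass parameter $c_1$ across a thin shell with $p=-\sigma/(D-2)$ and $\sigma=\sigma_0/r^{D-3}$. The Israel conditions [8] give

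$$1+\dot r^2=\left(\frac{c_1}{2\kappa\sigma_0r}+\frac{\kappa\sigma_0}{2r^{D-4}}\right)^2,\qquad \kappa=\frac{8\pi G}{D-2}. \tag{3}$$

For $D\ge5$ the shell reaches infinity only in the limit $\sigma_0\to\infty$. The authors noted that the actual brane world is thick, has two string metrics and has tensions that grow in time, and they left these three features open.

Later work obtained a de Sitter brane between flat spaces [9, 10], again as a thin wall and with the equation of state of a domain wall. Static black holes supported by radial strings of variable tension were found in [11]. We know of no thick solution of the problem posed in [4], and of none in which strings source both string metrics.

Here we construct such solutions. Sections 2.1 and 2.2 give thick branes in every $D\ge4$, with constant tensions. Section 2.3 incorporates all three open features in $D=4$. Section 2.4 shows why the third feature cannot be added to the model of [4] in higher dimensions.

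Several of our tools are known. Continuous clouds of strings go back to Letelier [12]. Magli [13] reduced four-dimensional spherical matter with only tangential stresses to quadratures, and for $D=4$ the local solution of section 2.2 belongs to his class. Our argument against layer crossing is modelled on that of Hellaby and Lake for dust [14], and the ansatz of section 2.1 is analogous to the dust ansatz of Datt and Ruban [15]. The homogeneous case of section 2.3 is the coasting universe [16], and self-similar test strings in the Milne universe were studied in [17].

## 2 Can a Thick Gas of Very High Tension Strings Have Exactly Flat Space on Both Sides?

We use the signature $(-,+,\dots,+)$ and write $n=D-2\ge2$. As in [4], there is no dilaton or antisymmetric tensor. The matter is a continuous ensemble of non-interacting strings. Every world sheet must be extremal, and $\Theta_{\mu\nu}$ is the sum of their stress tensors, so no confining force is put in by hand. The macroscopic model of [4] then reads

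$$G_{\mu\nu}=8\pi G\,\Theta_{\mu\nu}, \tag{4}$$

with strings of constant tension $T$.

For two string metrics we take

$$G_{\mu\nu}[g^{(i)}]=8\pi G\,\Theta^{(i)}_{\mu\nu},\qquad i=1,2, \tag{5}$$

where $\Theta^{(i)}$ is the stress tensor of the strings of type $i$, with unit tension, in their own metric. This is an assumption about the effective theory. It reduces to the equations of [3] where there are no strings, and each source is conserved in its own metric. The source of type 2 cannot simply be added to the first equation, since its divergence in $g^{(1)}$ is proportional to its trace times $\partial_\mu\ln\Omega$. The system (5) is very restrictive, because the two solutions must be conformal to each other.

A constant $\Omega$ is always allowed. Under $g\to\Omega^2g$ the tensor $G^\mu{}_\nu$ scales as $\Omega^{-2}$, while $\Theta^\mu{}_\nu$ for a fixed set of world sheets scales as $\Omega^{2-D}$. So any solution of (4) with $T=1$ gives a solution of (5), if the strings of type 2 are distributed like those of type 1 with $\Omega^{D-4}$ times their number. By (1), the tensions become arbitrarily large as $\Omega\to1$. This applies to all the solutions of sections 2.1 and 2.2.

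### 2.1 An Open Thick Brane That Expands Forever in Any Dimension

Consider

$$ds^2=q_{ab}dx^adx^b+r^2d\Sigma_k^2,\qquad q_{ab}dx^adx^b=-N^2d\ell^2+B^2d\chi^2, \tag{6}$$

where $\Sigma_k$ is the $n$-dimensional space of constant curvature $k=\pm1$, and $N,B,r$ depend on $\ell$ and $\chi$. Let $u$ and $\xi$ be the unit vectors along $\ell$ and $\chi$. Define the Misner–Sharp mass parameter $M$ by

$$k-|\nabla r|^2=\frac{M}{r^{n-1}} .$$

If $\mathcal K$ is the Gauss curvature of $q$, the Einstein tensor is

$$G_{ab}=-\frac nr\left(\nabla_a\nabla_br-q_{ab}\Box r\right)-\frac{n(n-1)M}{2r^{n+1}}\,q_{ab}, \tag{7}$$

$$G^\theta{}_\theta=-\mathcal K+(n-1)\frac{\Box r}{r}-\frac{(n-1)(n-2)M}{2r^{n+1}} . \tag{8}$$

On each layer of constant $\chi$ we place strings along the geodesics of $\Sigma_k$, uniformly and isotropically. We call them *tangential*. The mean curvature of such a world sheet has no component along $\Sigma_k$, so the string equation of motion reduces to

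$$\partial_\chi(Nr)=0. \tag{9}$$

Let $\mu(\chi)d\chi$ be the length of string per unit volume in a layer, both measured with $d\Sigma_k^2$. Then

$$\rho=\frac{T\mu}{Br^{n-1}},\qquad p_\chi=0,\qquad p_\theta=-\frac{\rho}{n}. \tag{10}$$

This is the thick version of the gas of [4], with $\sigma_0=T\int\mu\,d\chi$. The field equations become

$$G_{ab}=n\kappa\rho\,u_au_b,\qquad G^\theta{}_\theta=-\kappa\rho. \tag{11}$$

Now take $k=-1$, $N=1$ and $r=\ell\equiv\tau$. Equation (9) holds and $M=0$. Since $\nabla_a\nabla_br=-(\dot B/B)\xi_a\xi_b$ and $\mathcal K=\ddot B/B$, we find

$$G_{ab}=\frac{n\dot B}{\tau B}\,u_au_b,\qquad G^\theta{}_\theta=-\frac{\ddot B}{B}-(n-1)\frac{\dot B}{\tau B}.$$

The first equation in (11) gives $\dot B=\kappa T\mu\,\tau^{2-n}$. Then $\ddot B=(2-n)\dot B/\tau$, and the second equation holds identically. Therefore, for any $\tau_0>0$,

$$ds^2=-d\tau^2+\left(1+\kappa T\mu(\chi)\int_{\tau_0}^{\tau}\frac{d\tau'}{\tau'^{\,D-4}}\right)^2d\chi^2+\tau^2d\Sigma_{-1}^2 \tag{12}$$

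is an exact solution for $\tau\ge\tau_0$.

Let $\mu\ge0$ be any smooth function supported in $0\le\chi\le d_0$. Outside this interval (12) is Milne space times a line, which is flat. The thickness of the brane is

$$d(\tau)=d_0+\kappa\sigma_0\int_{\tau_0}^{\tau}\frac{d\tau'}{\tau'^{\,D-4}} . \tag{13}$$

It tends to a constant for $D\ge6$ and grows logarithmically for $D=5$. In both cases $d/\tau\to0$, so the brane becomes thin compared with its curvature radius only at late times, as expected in [4].

The solution is causally geodesically complete to the future. Indeed, the spatial metric is complete and non-decreasing in $\tau$, so $d\tau/d\lambda$ is non-increasing along a future directed causal geodesic with affine parameter $\lambda$. On a finite interval of $\lambda$ the geodesic and its velocity therefore stay in a compact set. Toward the past there is a singularity: for $D\ge5$, $B$ vanishes on each occupied layer at some $\tau$ between $0$ and $\tau_0$.

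**So in every $D\ge4$, for every tension and every profile $\mu$, there is a smooth thick brane between exactly flat regions that expands forever.** Open sections also favor expansion for thin branes [18]. What is special in (12) is that neither the expansion law nor the flat regions depend on $T$. The whole back reaction is in the thickness (13).

### 2.2 Closed Thick Branes in Any Dimension and Their Thin Wall Limit

We now take $k=1$, which is the geometry of [4]. By (9) we can choose $N=1/r$. Write $U=u(r)$ and $\Gamma=\xi(r)$, and let a prime denote $\partial_\chi$. The first equation in (11) is equivalent to the vanishing of

$$Y_{ab}=G_{ab}-q_{ab}G^c{}_c-n\kappa\rho\,\xi_a\xi_b .$$

Using (7) and $\nabla_u\xi=-(\Gamma/r)u$, we obtain

$$Y_{ab}u^a\xi^b=-\frac{n}{r^2}\,u(r\Gamma),\qquad \frac{2r^n}{n}Y_{ab}\nabla^br=\partial_aM-2\kappa\rho\,r^n\Gamma\,\xi_a. \tag{14}$$

Hence $h=r\Gamma$ and $M$ depend only on $\chi$, and

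$$B=\frac{rr'}{h},\qquad M'=2\kappa T\mu h,\qquad U^2=(r\,\partial_\ell r)^2=\frac{h^2}{r^2}+\frac{M}{r^{n-1}}-1. \tag{15}$$

Conversely, (15) makes both expressions in (14) vanish. This gives $Y_{ab}=0$ where $Uh\ne0$, a dense set in the solutions below, and hence everywhere. The only possible remainder in (4) is then an angular pressure $\Pi$. The Bianchi identity and the conservation of $\Theta$ give $\Pi\nabla r=0$, so $\Pi=0$.

For $M\ge0$ each layer expands from $r=0$ to a maximum radius $R(\chi)$ and recollapses. Put

$$\delta=\frac{M}{R^{n-1}}\in[0,1],\qquad h^2=(1-\delta)R^2 .$$

With $y=r/R$, the last equation in (15) becomes $U^2=P(y,\delta)$, where

$$P=\alpha+\delta(\beta-\alpha),\qquad \alpha=y^{-2}-1,\qquad \beta=y^{1-n}-1 .$$

The interval of $\ell$ from maximum expansion to the radius $r$ is $R^2s(y,\delta)$, and the half lifetime is $R^2I(\delta)$, with

$$s(y,\delta)=\int_y^1\frac{x\,dx}{\sqrt{P(x,\delta)}},\qquad I(\delta)=s(0,\delta). \tag{16}$$

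In particular,

$$I(0)=\frac\pi4,\qquad I(1)=\frac{1}{n-1}\,\mathrm{Beta}\!\left(\frac{n+3}{2n-2},\frac12\right).$$

The function $I$ is constant for $n=3$ and strictly decreasing for $n>3$.

The difficulty is to bring $M$ from zero back to zero while keeping $B>0$ at all times, so that the layers never cross. Let all layers reach maximum expansion at $\ell=0$. Then $r^2/2=R^2z(s,\delta)$ with $s=\ell/R^2$, where $z=y^2/2$ solves

$$z_{ss}=\frac{\partial_yP}{2y}<0,\qquad z(0)=\tfrac12,\qquad z_s(0)=0 .$$

So $z$ is smooth in $(s,\delta)$, is even and concave in $s$, and vanishes at $|s|=I$. By concavity,

$$z-sz_s\ge|z_s|\,I. \tag{17}$$

Differentiating (16), we also have

$$z_\delta=-\frac{|z_s|}{2}\int_y^1\frac{x(\beta-\alpha)}{P^{3/2}}\,dx .$$

For $n=2$ this is non-negative. For $n\ge3$ we have $\beta\ge\alpha$, so $z_\delta\ge|z_s|\,I_\delta$ with $I_\delta\le0$. Define $J=I$ for $n\ge3$ and $J=\pi/4$ for $n=2$. Using (17), in both cases

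$$z_\delta\ge(z-sz_s)\frac{J_\delta}{J}\qquad(\delta>0). \tag{18}$$

Choose any $R_0>0$ and $\lambda>0$, and put $w=1-\chi^2$. For $\chi$ in a small neighborhood of $[-1,1]$, set

$$\delta=\begin{cases}\exp(1-1/w),&w>0,\\ 0,&w\le0,\end{cases}\qquad R^2=R_0^2(1+\lambda w)\frac{J(0)}{J(\delta)},\qquad h=-\operatorname{sgn}(\chi)\,R\sqrt{1-\delta}. \tag{19}$$

These functions are smooth. At $\chi=0$ this follows from $1-\delta=\chi^2(1+O(\chi^2))$. At $w=0$ only $J(\delta)$ for $n>3$ needs a check. There $P\ge\alpha$ and $P\ge\delta(\beta-\alpha)$, so

$$\frac{\beta-\alpha}{P}\le\min\left(\frac1\delta,\frac\beta\alpha\right)\le\delta^{-1+1/n}\left(\frac\beta\alpha\right)^{1/n},\qquad \frac\beta\alpha\le\frac{n-1}{2}\,x^{3-n}.$$

Inserting this in the derivatives of (16) gives $|\partial_\delta^jI|\le C_j\,\delta^{-j+1/n}$ for $j\ge1$. Thus all derivatives of $I(\delta(w))$ tend to zero as $w\to0$.

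The ratio $w'/h=2|\chi|/(R\sqrt{1-\delta})$ is smooth and positive. At fixed $\ell$, equations (18) and (19) give

$$\partial_w\frac{r^2}{2}=R^2\left[(z-sz_s)\left(\frac{\lambda}{1+\lambda w}-\delta_w\frac{J_\delta}{J}\right)+z_\delta\,\delta_w\right]\ge\frac{\lambda R^2(z-sz_s)}{1+\lambda w}>0 . \tag{20}$$

Hence $B=(w'/h)\,\partial_w(r^2/2)$ is smooth and positive wherever $r>0$. The density $\mu=(w'/h)\,\partial_wM/(2\kappa T)$ is smooth, positive for $|\chi|<1$, and zero otherwise.

For $|\chi|\ge1$ we have vacuum with $M=0$, which is flat. The layers there are the curves $r=R\cos(t/R)$ in Minkowski coordinates. On both sides $r$ decreases away from the brane, so each side is completed by a flat ball.

We can instead stop the strings at some $\chi_+<1$. The extrinsic curvature of that layer is $K^\theta{}_\theta=-K^\tau{}_\tau=h/r^2$. By (15), this equals the extrinsic curvature of the same trajectory in Tangherlini space with $c_1=M(\chi_+)$, so the two spaces join with no surface layer. For $\chi_+>0$ we have $h<0$, which is the wormhole matching of [4, 5], and $c_1\to0$ as $\chi_+\to1$.

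**So in every $D\ge4$ there are closed thick branes, regular from bang to crunch, with flat space inside and flat or almost flat space outside.** At fixed $\lambda$ and $\chi_+$, the quantity $\kappa\sigma_0=\int dM/2h$ is proportional to $R_0^{D-4}$. For $D\ge5$ every $\sigma_0>0$ therefore occurs, and the maximum radius grows as $\sigma_0^{1/(D-4)}$. This is the scaling of [4], now obtained without the thin wall approximation.

For $D=5$ the solution is elementary:

$$r=R\cos\eta,\qquad \ell=\tfrac12R^2(\eta+\sin\eta\cos\eta).$$

As $\lambda\to0$ we have $B=O(\lambda)$, and all layers obey $1+U^2=R_0^2/r^2$. In this limit $M=R_0^2-h^2$, so $\kappa\sigma_0=R_0-h(\chi_+)$ and $c_1=R_0^2-h(\chi_+)^2$. It follows that

$$R_0=\frac{\kappa\sigma_0}{2}+\frac{c_1}{2\kappa\sigma_0},$$

and we recover (3) exactly.

For $D\ge6$ there is no such limit. Take any closed tangential brane between flat regions whose layers never cross, not necessarily time symmetric. At the inner edge $\delta=0$ and $h>0$. Since $M'=2\kappa T\mu h$ and $M$ returns to zero, $h$ has a first zero $\chi_m$, where $\delta=1$.

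Up to $\chi_m$ we have $r'>0$. A layer in this range cannot be born later, or die earlier, than a neighbor of smaller $\chi$, since its radius would then vanish while that of the neighbor is positive. So the lifetime $2R^2I(\delta)$ is non-decreasing in $\chi$, and

$$\frac{R(\chi_m)}{R_{\rm edge}}\ge\left(\frac{\pi}{4I(1)}\right)^{1/2}>1\qquad(D\ge6). \tag{21}$$

The solutions (19) exceed this bound by the factor $\sqrt{1+\lambda}$, so **the bound is sharp**. For $D=26$ it is about $2.5$. Such a brane is necessarily thick.

### 2.3 A Closed Expanding Brane With Two String Metrics and Growing Tensions

Closed tangential layers recollapse even for $D=4$, although the thin shell (3) then expands forever when $\kappa\sigma_0>2$. To find a thick version of that shell we let the strings run obliquely through the brane. Take $D=4$ and

$$g^{(1)}=-dt^2+t^2\gamma,\qquad \gamma=d\chi^2+S(\chi)^2d\Sigma_1^2 . \tag{22}$$

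A string at rest along any geodesic of $\gamma$ is an exact solution. Indeed, if $v$ is its unit tangent in $g^{(1)}$, then $\nabla_{\partial_t}\partial_t=0$ and $\nabla_vv=t^{-1}\partial_t$, and both are tangent to the world sheet.

Along a geodesic of $\gamma$ the quantity $L=S\sin\psi$ is conserved, where $\psi$ is the angle with the $\chi$ direction. As in the Jeans theorem of kinetic theory, the Liouville measure on unit tangent vectors, multiplied by any $F(L)\ge0$, is invariant under the geodesic flow. It therefore describes an ensemble of complete strings. We normalize $F$ so that

$$8\pi G\,t^2\,(\rho,\ p_\chi,\ p_\theta)=\left(E,\ -Q,\ -\tfrac12(E-Q)\right), \tag{23}$$

where, with $c=|\cos\psi|$,

$$E(S)=\int_0^1F\big(S\sqrt{1-c^2}\big)\,dc,\qquad Q(S)=\int_0^1F\big(S\sqrt{1-c^2}\big)\,c^2\,dc .$$

An integration by parts gives

$$S\frac{dQ}{dS}=-\int_0^1c(1-c^2)\frac{\partial F}{\partial c}\,dc=E-3Q. \tag{24}$$

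The sectional curvatures of $\gamma$ are $K_1=(1-S'^2)/S^2$ and $K_2=-S''/S$. In an orthonormal frame the Einstein tensor of (22) is diagonal, and

$$t^2\,(G_{tt},\ G_{\chi\chi},\ G_{\theta\theta})=(3+K_1+2K_2,\ -1-K_1,\ -1-K_2).$$

Define

$$W(S)=1+S^2-S^2Q(S),$$

and let $S$ solve $S''=\tfrac12\,dW/dS$ with $S(0)=0$ and $S'(0)=1$. Then $S'^2=W$, which is the $\chi\chi$ equation $1+K_1=Q$. By (24) we also have $1+K_2=(E-Q)/2$, which is the angular equation. The $tt$ equation is the first of these plus twice the second.

Choose $F$ smooth and non-decreasing, vanishing exactly for $L\le L_0$, where $L_0>0$, and with $F(\infty)>3$. The function $W/S^2=1+S^{-2}-Q$ has a negative derivative and tends to $1-F(\infty)/3<0$. So it has exactly one zero $S_*>L_0$, and this zero is simple. Thus $S$ starts as $\sinh\chi$, rises to $S_*$ and returns symmetrically to zero.

It follows that $\gamma$ is a smooth metric on the three-sphere, made of two hyperbolic balls and a belt $S>L_0$. Every string has $S\ge L>L_0$ and stays in the belt. Over each ball, (22) is Minkowski space with coordinates $X^0=t\cosh\chi$ and $|\vec X|=t\sinh\chi$. The edges of the brane move forever with speed $L_0/\sqrt{1+L_0^2}$.

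Now define, for any $t_0>0$,

$$g^{(2)}=\left(\frac{t_0}{t}\right)^4g^{(1)}=-d\tilde t^{\,2}+\tilde t^{\,2}\gamma,\qquad \tilde t=\frac{t_0^2}{t}. \tag{25}$$

This has the form (22) again. If the strings of type 2 have the same distribution $F$, their world sheets are extremal in $g^{(2)}$, and the second equation in (5) holds as well.

In the flat regions $\Omega^{-1}=-X\cdot X/t_0^2$. With $X=x+a/a^2$ and $a^2=-1/t_0^2$, this is precisely (2). The tensions (1) are

$$\mathcal T_1=\frac{\Delta\,t^4}{t_0^4-t^4},\qquad \mathcal T_2=\frac{\Delta\,t_0^4}{t_0^4-t^4}. \tag{26}$$

For $\Delta>0$ they are positive on $0<t<t_0$ and grow to infinity at $t_0$. For $\Delta<0$ they are positive on $t>t_0$, so the brane starts at infinite tension and expands forever in $g^{(1)}$.

The surface $t=t_0$ continues the spacelike wall of [3] through the matter, and the strings reach it. The universal metric degenerates there, as it already does in [3], but both string metrics are smooth. **So for $D=4$ the back reaction of strings with diverging tension is solved exactly. The curvature of both string metrics stays finite at the divergence, and on each side of the thick brane they are the flat metrics of the brane world solution.**

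To recover the thin shell, let $F$ equal a constant $A>3$ for $L>L_0$. The construction is unchanged, except that the metric is now only $C^2$. With $\bar c=\sqrt{1-L_0^2/S^2}$ we have $E=A\bar c$ and $Q=A\bar c^3/3$. At the turning point $A\bar c_*^3/3=1+S_*^{-2}$, so $\bar c_*=O(A^{-1/3})$. In the belt,

$$\frac{W}{S^2}\ge1-\left(\frac{\bar c}{\bar c_*}\right)^3,\qquad \frac{dS}{S}=\frac{\bar c\,d\bar c}{1-\bar c^2}.$$

Hence the width of the belt in $\chi$ is $O(A^{-2/3})$ as $A\to\infty$. Since $Q$ and $S'/S$ stay bounded there,

$$\int Q\,d\chi\to0,\qquad \int E\,d\chi=\int\left(Q+2-\frac{2S''}{S}\right)d\chi\to\frac{4\sqrt{1+L_0^2}}{L_0}.$$

The limit is a shell at $r=L_0t$ with $p=-\sigma/2$ and $\kappa\sigma_0=2\sqrt{1+L_0^2}$, in agreement with (3). Every expanding shell of [4, 5] between flat spaces in $D=4$, that is, every $\kappa\sigma_0>2$, arises in this way.

### 2.4 Obstructions to a Varying Tension in Higher Dimensions

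It was hoped in [4] that the second metric would not change the picture qualitatively. We show that, under (5), it does. Assume spherical symmetry, with both string metrics flat in a ball around the center.

The factor $\Omega^{-2}$ preserves Ricci flatness of Minkowski space only if $\Omega^{-1}=b_0+2b\cdot x+b_1x^2$ with $b\cdot b=b_0b_1$; see [3]. Here the second metric is $\Omega^2g^{(1)}$, as in (1). Spherical symmetry forces $b$ to lie along the time axis. So in the ball either $\Omega$ is constant or

$$\Omega^{-1}=C\left[r^2-(t-t_1)^2\right]. \tag{27}$$

Suppose first that both metrics contain a thin string gas shell of the type (3), with $c_1\ge0$, on the same hypersurface, and that $\Omega$ is continuous. By the Israel conditions, the jump of $K^\tau{}_\tau-K^\theta{}_\theta$ is $8\pi G(\sigma+p)$. A conformal transformation multiplies this difference by $\Omega^{-1}$, because the normal derivative of $\Omega$ cancels in it. So $\sigma^{(2)}=\sigma^{(1)}/\Omega$. Since the radius in the second metric is $\Omega r$, we get

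$$\Omega^{D-4}=\frac{\sigma_0^{(2)}}{\sigma_0^{(1)}}\qquad\text{on the shell}. \tag{28}$$

For $D\ge5$ the shell is therefore a level surface of $\Omega$. In the case (27) it would be a timelike hyperboloid, on which $1+\dot r^2$ is proportional to $r^2$. This contradicts (3), whose right side decreases with $r$.

Suppose next that both types form closed thick tangential branes, in any $D\ge4$. The Gauss curvature $\hat{\mathcal K}=r^2\mathcal K+r\Box r-|\nabla r|^2$ of $q/r^2$ is the same for both string metrics. Eliminating $\Box r$ and $\mathcal K$ with (7), (8) and (11) gives

$$\hat{\mathcal K}+1=\frac{n(n+1)M}{2r^{n-1}}-(n-1)\kappa\rho r^2. \tag{29}$$

If the inner edge of one brane lay somewhere strictly inside that of the other, the second metric would be flat next to it, and $\hat{\mathcal K}=-1$ there. Then (29) and $M'=2\kappa\rho r^nr'$ would give

$$M'=\frac{n(n+1)}{n-1}\,\frac{r'}{r}\,M$$

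for the first brane. With $M=0$ at the edge, this forces $M=\rho=0$ near it, a contradiction. So the two inner edges coincide.

A great circle moving on the common edge is extremal in both metrics, so the normal derivative of $\Omega$ vanishes on the edge. In the case (27) the gradient of $\Omega$ points along $(t-t_1,r)$, and the edge would be a straight line in the $(t,r)$ plane. But by (15) with $M=0$ the edge is $r=R\cos\big((t-t_2)/R\big)$.

**So the tensions must be constant in the flat interior for the thin shell in $D\ge5$, and for closed tangential branes in $D\ge4$.** The solution of section 2.3 avoids the first restriction because $D=4$, and the second because its strings are oblique.

### 2.5 Further Possible Improvements on the Thick String Gas Models

We have obtained a finite thickness and two string metrics in every $D\ge4$, but varying tensions only for $D=4$. Section 2.4 does not exclude varying tensions in higher dimensions for more general distributions of strings, and that case remains open. Since the tensions do not appear in (5), their growth cannot by itself help the expansion in the string metrics, as was suggested in [4].

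The solution of section 2.3 contains the spacelike wall of infinite tension of [3], but not the timelike wall, which lies outside the light cone $X\cdot X=0$. Its strings are confined by the conservation of $L$. A solution containing both walls would be the natural next step. We have also not derived (5) from world sheet conformal invariance, nor studied stability or the effect of string interactions.
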